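\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{struct-lem}{Structural Lemma}
\newtheorem*{main}{Main Theorem}
\newcommand\vph{\varphi}
\newcommand\ch{\mathrm{ch}}

\begin{document}
\title{Acyclic edge-coloring of sparse graphs:\\ $\Delta$ colors suffice when $\Delta$ is linear in the degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge-coloring is \emph{acyclic} if every cycle receives at least three colors, and $\chi'_a(G)$ is the fewest colors in such a coloring of $G$. Cranston showed that $\chi'_a(G)=\Delta(G)$ when $G$ is planar and $\Delta(G)\ge 4.2\cdot10^{14}$. We lower this threshold to $5000$. We also show that planarity is not needed: every $d$-degenerate graph with $\Delta(G)\ge 10^{12}d$ has an acyclic edge-coloring from arbitrary lists of size $\Delta(G)$. The linear dependence on $d$ is best possible.
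\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An edge-coloring is \emph{proper} if each color class is a matching. It is \emph{acyclic} if, in addition, no cycle is 2-colored. The \emph{acyclic chromatic index} $\chi'_a(G)$ is the least $k$ for which $G$ has an acyclic edge-coloring with colors in $[k]=\{1,\ldots,k\}$. Its list version $\ch'_a(G)$ is the least $k$ such that, whenever each edge $e$ is given a list $L(e)$ of $k$ colors, some acyclic edge-coloring $\vph$ has $\vph(e)\in L(e)$ for all $e$. Writing $\Delta$ for the maximum degree, we have $\Delta\le\chi'_a(G)\le\ch'_a(G)$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

Cranston~\cite{Cranston} proved that planar graphs satisfy $\chi'_a(G)\le\max\{\Delta,4.2\cdot10^{14}\}$, which settled a conjecture of Cohen, Havet, and M\"uller~\cite{CHM}. We extend his theorem to all degenerate graphs and to lists, and we reduce its constant.

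\begin{main}\leavevmode
\begin{enumerate}
\item[(a)] For each integer $d\ge1$, every $d$-degenerate graph $G$ has $\ch'_a(G)\le\max\{\Delta,10^{12}d\}$. So $\chi'_a(G)=\ch'_a(G)=\Delta$ whenever $\Delta\ge10^{12}d$.
\item[(b)] If every subgraph of $G$ has average degree at most $6$, then $\chi'_a(G)\le\max\{\Delta,5000\}$. In particular, $\chi'_a(G)=\Delta$ whenever $G$ is planar and $\Delta\ge5000$.
\end{enumerate}
\end{main}

We have not optimized the constants, but the threshold in (a) has the right order of growth. Indeed, for $d\ge2$ the graph $K_{d+1}$ is $d$-degenerate and has $\Delta=d$. In a proper $d$-edge-coloring of it, any two color classes would be perfect matchings, so their union would contain a cycle.

Acyclic coloring was introduced, for vertices, by Gr\"unbaum~\cite{Grunbaum}. Most work on the edge version is driven by a conjecture of Fiam\v{c}\'{i}k~\cite{Fiamcik} and of Alon, Sudakov, and Zaks~\cite{ASZ}.

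\begin{conj}\label{conj1}
The bound $\chi'_a(G)\le\Delta+2$ holds for all graphs $G$.
\end{conj}

Alon, McDiarmid, and Reed~\cite{AMR} gave the first bound linear in $\Delta$. Its constant has been lowered many times; recently Kirousis, Livieratos, and Singh~\cite{KLS} obtained $\lceil3.142(\Delta-1)\rceil+1$. For planar graphs with arbitrary $\Delta$, Shu and Lin~\cite{SL} proved the bound $\Delta+5$. For 2-degenerate graphs, Basavaraju and Chandran~\cite{BC} proved $\Delta+1$. Anto, Basavaraju, Hegde, and Kulamarva~\cite{ABHK} proved $\Delta+5$ for 3-degenerate graphs, and $\lceil(d+1)\Delta/2\rceil+1$ for $d$-degenerate graphs with $d\ge4$. For fixed $d\ge4$, we know of no earlier bound of the form $(1+o(1))\Delta$.

Part (a) proves Conjecture~\ref{conj1}, with two colors to spare, for graphs of large maximum degree in each class of bounded degeneracy. Examples are the graphs on a fixed surface, the graphs excluding a fixed minor, and the 1-planar graphs.

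Part (a) appears to be new even if we ignore acyclicity. Borodin, Kostochka, and Woodall~\cite{BKW} showed that lists of size $\Delta$ allow a proper edge-coloring once $\Delta$ exceeds a quadratic function of the maximum average degree. Bruhn, Lang, and Stein~\cite{BLS} noted that, in terms of treewidth, the List Edge-Coloring Conjecture predicts a linear threshold. Since treewidth bounds degeneracy, part (a) confirms this prediction.

Our proof uses no discharging. We orient the graph so that each vertex has few outneighbors. In Section~\ref{structural-sec} we prove our Structural Lemma, which uses this orientation to bound the number of cycles through an edge. The bound is small enough that we can give each edge a short random list of candidate colors, in such a way that \emph{no} choice of candidates yields a 2-colored cycle. The main task is to ensure that some choice of candidates is proper, although no spare colors are available. Section~\ref{local-sec} gives the form of the Local Lemma that we need. We then prove (a) in Section~\ref{degen-sec} and (b) in Section~\ref{planar-sec}.

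\section{The Structural Lemma}\label{structural-sec}

Suppose an edge $e$ is oriented from $v$ to $u$. We call $u$ the \emph{head} of $e$ and a \emph{parent} of $v$. We call $e$ a \emph{parent edge} of $v$ and a \emph{child edge} of $u$. We write $E_u$ for the set of child edges of $u$; these sets partition $E(G)$. In a \emph{$d$-orientation}, every vertex has at most $d$ parents. For $t\ge2$, let $N_t$ denote the largest number of cycles of length $2t$ through a single edge.

\begin{struct-lem}
Let $G$ have maximum degree at most $k$ and a $d$-orientation, where $1\le d\le k$.
\begin{enumerate}
\item[(i)] For all $t\ge2$, we have $N_t\le2^{2t-1}(dk)^{t-1}$.
\item[(ii)] If $d=3$ and $k\ge49$, then $N_2\le4k+6$ and $N_3\le29k^2$.
\end{enumerate}
\end{struct-lem}

\begin{proof}
We bound the number of paths of length $2t-1$ between any two distinct vertices $x$ and $y$.

(i) There are $2^{2t-1}$ ways to prescribe the directions of the edges along the path. Fix one. Starting from a suitable end, at most $t-1$ steps of the path go against the orientation. Each such step has at most $k$ choices, each other step has at most $d$, and the last step is forced. Since $d\le k$, we get at most $k^{t-1}d^{t-1}$ paths.

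(ii) Given $x$, at most $2k+3$ paths $xab$ have $b$ a parent of $a$. This is because $b$ has at most two choices when $x$ is a parent of $a$, and at most three choices for each of the at most three other neighbors $a$. The middle edge of a path of length 3 is directed away from one of the ends of the path. So at most $4k+6$ such paths join $x$ and $y$.

Now consider paths $xabcfy$. Those with $b$ a parent of $a$ number at most $(2k+3)(4k+6)$, as do those with $c$ a parent of $f$. In the remaining paths, $a$ is a parent of $b$ and $f$ is a parent of $c$. If also $c$ is a parent of $b$, then choosing $a,b,c,f$ in turn gives at most $k\cdot k\cdot2\cdot3$ paths. The case when $b$ is a parent of $c$ is symmetric. The total is at most $4(2k+3)^2+12k^2\le29k^2$.
\end{proof}

\section{The Local Lemma}\label{local-sec}

The next lemma is a variant of known forms of the lopsided Local Lemma; compare \cite{ES,BFPS,KSX}. We include its short proof.

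Let $X$ be a finite set of \emph{resources}. Consider a finite family of \emph{bad events}, where each bad event $B$ is assigned a nonempty set $R(B)\subseteq X$. For $U\subseteq X$, let $A_U$ be the event that no bad event $B$ with $R(B)\subseteq U$ occurs. Given $\theta>1$, the \emph{load} of a resource $x$ is
\[
\sum_{B:\,x\in R(B)}\Pr(B)\,\theta^{|R(B)|}.
\]

\begin{lem}\label{local}
Suppose that every resource has load at most $\theta-1$, and that
\begin{equation}\label{lop}
\Pr(B\cap A_U)\le\Pr(B)\Pr(A_U)\quad\text{whenever $B$ is bad and }R(B)\cap U=\emptyset.
\end{equation}
Then with positive probability no bad event occurs.
\end{lem}

\begin{proof}
Let $q(U)=\Pr(A_U)$, so $q(\emptyset)=1$. We show by induction on $|U|$ that $q(U)\ge q(U-x)/\theta$ for all $x\in U$. If $A_{U-x}$ occurs and $A_U$ does not, then $B\cap A_{U\setminus R(B)}$ occurs for some bad $B$ with $x\in R(B)\subseteq U$. For each such $B$, induction gives $q(U\setminus R(B))\le\theta^{|R(B)|-1}q(U-x)$. Summing over these $B$ and using \eqref{lop}, we get
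\[
q(U-x)-q(U)\le\sum_B\Pr(B)\,\theta^{|R(B)|-1}q(U-x)\le(1-1/\theta)\,q(U-x).
\]
This completes the induction. Hence $q(X)\ge\theta^{-|X|}>0$.
\end{proof}

\section{Degenerate Graphs}\label{degen-sec}

Here we prove part (a). When all lists are equal, a vertex of maximum degree must use every color. So we let edges choose candidate colors, and we also let colors choose edges. With arbitrary lists, a color may be available to very few edges. Our first lemma lets us handle such colors in groups.

\begin{lem}\label{groups}
Let $L_1,\ldots,L_n$ be lists, each of size at least $k$, where $n\ge1$. There are $k$ pairwise disjoint subsets of $\bigcup_iL_i$, each of which meets at least $n/6$ of the lists.
\end{lem}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Shrink each list to size exactly $k$. The \emph{weight} of a color is the number of lists containing it, so the total weight is $kn$. If some color $\alpha$ has weight at least $n/6$, then we take $\{\alpha\}$ as one set, delete $\alpha$ from all lists, and apply induction. So assume that all weights are less than $n/6$.

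We build the $k$ sets one after another, each starting from the empty set. Let $W$ index the lists that meet the current set. While $|W|<n/6$, we add an unused color of positive weight such that at least half of the lists containing it have index outside $W$. We need only show that such a color always exists.

Each step increases $|W|$ by less than $n/6$, and by at least half the weight of the added color. So every set, finished or not, meets fewer than $n/3$ lists and has total weight less than $2n/3$. At most $k$ sets have been started, so the unused colors have total weight more than $kn/3$. The lists indexed by $W$ account for at most $k|W|<kn/6$ of this weight, which is less than half. Thus some unused color is as required.
\end{proof}

\begin{lem}\label{distinct}
Take $N$ independent random variables, each uniform on some set of size at least $m$. For integers $1\le t\le m$, the probability that they take at most $t$ distinct values is at most $\binom mt(t/m)^N$.
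\end{lem}

\begin{proof}
In the special case when all the sets are $[m]$, this is a union bound. In general, reveal the variables in order. If $i$ distinct values have appeared, then the next value is new with conditional probability at least $1-i/m$, with equality in the special case. So we can couple the two processes such that, whenever their counts are equal, an increase in the special count forces an increase in the general count. The general count then never falls behind.
\end{proof}

Let $G$ be $d$-degenerate, let $k=\max\{\Delta,10^{12}d\}$, and give each edge $e$ a list $L(e)$ of size $k$. Fix a vertex order witnessing the degeneracy, and direct each edge toward its earlier end. Call the vertices of $G$ \emph{old}. Attach new leaves to each old vertex until it has degree $k$. Direct each new edge toward its old end, and give it any list of size $k$. The result is a $d$-orientation of a larger graph, and it suffices to color this graph. Each old vertex $u$ has $k-d\le|E_u|\le k$.

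A \emph{pair} is some $(e,\alpha)$ with $\alpha\in L(e)$. Fix an old vertex $u$. For each $e\in E_u$, the $k$ pairs $(e,\alpha)$ form a \emph{row at $u$}. Next, apply Lemma~\ref{groups} to the lists on $E_u$, to get disjoint sets $\Gamma_1,\ldots,\Gamma_k$. For each $i\in[k]$ we form a \emph{column at $u$} as follows. For each $e\in E_u$ whose list meets $\Gamma_i$, we put into the column exactly one pair $(e,\alpha)$ with $\alpha\in\Gamma_i$. Each column has at least $(k-d)/6\ge k/7$ pairs. Each pair lies in one row and in at most one column.

From every row and every column we make 100 \emph{draws}. Each draw is a uniformly random pair from that row or column, and all draws are independent. We say that $\alpha$ is a \emph{candidate} for $e$ if some draw equals $(e,\alpha)$. We want to avoid the following five configurations.
\begin{enumerate}
\item[(C1)] Two parent edges of the same vertex have a common candidate.
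\item[(C2)] Some vertex has a child edge $e$ and distinct parent edges $f,g$ such that, for some distinct colors $\alpha,\beta$, all of $(e,\alpha)$, $(e,\beta)$, $(f,\alpha)$, $(g,\beta)$ are drawn.
\item[(C3)] For some even cycle and distinct colors $\alpha,\beta$, the edges of the cycle alternately have $\alpha$ and $\beta$ as a candidate.
\item[(C4)] The draws from some $s$ rows at one vertex, where $1\le s\le7k/8$, involve fewer than $s+\min\{s,d\}$ distinct colors.
\item[(C5)] The draws from some $s$ columns at one vertex, where $2\le s<k/8+1$, involve fewer than $s$ distinct edges.
\end{enumerate}

\begin{lem}\label{extend}
If none of (C1)--(C5) appears, then there is an acyclic edge-coloring in which each edge gets one of its candidates.
\end{lem}

\begin{proof}
We process the old vertices in order, coloring $E_u$ when we reach $u$. At that time the parent edges of $u$ are already colored. Their colors are distinct, since (C1) is absent. Let $P$ be the set of these colors, so $|P|=k-|E_u|\le d$. We want to give the edges of $E_u$ distinct candidates outside $P$. Let $S\subseteq E_u$ have size $s\ge1$, and let $M$ be the set of colors that are candidates for some edge of $S$. By Hall's Theorem, it suffices to show that $|M\setminus P|\ge s$.

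\textbf{Case 1:} $s\le7k/8$. Since (C2) is absent, each edge of $S$ has at most one candidate in $P$. So $|M\cap P|\le\min\{s,d\}$. Since (C4) is absent, $|M|\ge s+\min\{s,d\}$, as needed.

\textbf{Case 2:} $s>7k/8$. Let $j=|E_u\setminus S|$, so $j<k/8$. At most $j$ columns at $u$ have all of their draws on edges of $E_u\setminus S$. This is trivial if $j=0$, and otherwise $j+1$ such columns would form (C5). Thus at least $k-j$ columns contribute a color to $M$. Distinct columns at $u$ have no color in common, so $|M|\ge k-j=s+|P|$, as needed.

The resulting coloring is proper. It has no 2-colored cycle, since (C3) is absent.
\end{proof}

\begin{lem}\label{avoid}
With positive probability, none of (C1)--(C5) appears.
\end{lem}

\begin{proof}
We apply Lemma~\ref{local} with $\theta=1.02$, taking the draws as resources. Each bad event $B$ will be determined by the draws in $R(B)$, so \eqref{lop} holds by independence. Fix a draw $x$. We bound its load in two parts.

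\medskip\noindent\emph{Configurations (C1)--(C3).}
Each instance of these says that all pairs in a certain set are drawn; call this set a \emph{pattern}. For each pattern, and each way of assigning its pairs to distinct draws that can produce them, we have the bad event that these draws do produce these pairs. Its resources are these draws.

A given pair $(e,\alpha)$ lies in at most $d$ patterns of type (C1). It lies in at most $d^2k$ patterns of type (C2) with $e$ as the child edge, and in at most $dk^2$ with $e$ as a parent edge; this is at most $2dk^2$ in all. Finally, it lies in at most $kN_t$ patterns of type (C3) of size $2t$.

For any pair, the probabilities that the various draws produce it sum to at most $100/k+700/k=800/k$. Let $a=800\theta=816$. To bound the load, we sum over the value of $x$, then over the patterns containing that value, and then over the draws assigned to the other pairs of the pattern. The probabilities of the values of $x$ sum to 1. So, by the Structural Lemma, these events contribute at most
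\begin{align*}
\theta\Bigg[d\,\frac ak+2dk^2\Big(\frac ak\Big)^3+\sum_{t\ge2}kN_t\Big(\frac ak\Big)^{2t-1}\Bigg]
&\le\theta\Bigg[\frac{(a+2a^3)d}{k}+2a\sum_{t\ge2}\Big(\frac{4a^2d}{k}\Big)^{t-1}\Bigg]\\
&\le19\,\theta a^3d/k<0.011.
\end{align*}
Here we used $d/k\le10^{-12}$, which also gives $4a^2d/k\le1/2$.

\medskip\noindent\emph{Configurations (C4) and (C5).}
Each set of $s$ rows or $s$ columns, as in these configurations, gives one bad event. Its resources are the $100s$ draws from the set. For (C4), let $m=k$ and $t=s+\min\{s,d\}-1$. For (C5), let $m=\lceil k/7\rceil$ and $t=s-1$. In both cases
\[
1\le t\le2s\qquad\text{and}\qquad t/m\le y,\quad\text{where }y=\min\{7s/k,\,0.88\}.
\]
We apply Lemma~\ref{distinct} to the colors of the draws in (C4), and to their edges in (C5). Since $\binom mt\le(3m/t)^t$, the event has probability at most
\[
3^t(t/m)^{100s-t}\le(9y^{98})^s.
\]
The draw $x$ belongs to a single row or a single column. So, for each $s$, it is a resource of at most $\binom ks\le(3k/s)^s\le(21/y)^s$ of these events. Together they contribute at most
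\[
\sum_{s\ge1}\big(189\cdot0.88^{97}\cdot1.02^{100}\big)^s<\sum_{s\ge1}0.0057^s<0.006.
\]

Thus the load of $x$ is less than $0.017<\theta-1$, and Lemma~\ref{local} applies.
\end{proof}

Every candidate for $e$ lies in $L(e)$. So Lemmas~\ref{extend} and~\ref{avoid} prove part (a) of the Main Theorem.

\section{Planar Graphs}\label{planar-sec}

Planar graphs are 5-degenerate, so part (a) already gives them the threshold $5\cdot10^{12}$. To reach 5000, we replace the independent draws by one random permutation at each vertex. This leaves each edge with only four candidates.

Let $G$ be as in part (b), and let $k=\max\{\Delta,5000\}$. Every subgraph $H$ has $|E(H)|\le3|V(H)|$. So by Hall's Theorem, with three copies of each vertex, we can assign each edge to one of its ends so that no vertex gets more than three edges. Directing each edge away from its assigned end gives a 3-orientation, which may have directed cycles. As before, we attach leaves until each old vertex has degree $k$, and direct each new edge toward its old end. For each old vertex $u$, let $n_u=|E_u|$. Now $k-3\le n_u\le k$.

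Independently for each old vertex $u$, choose a uniformly random bijection from $E_u$ to $[n_u]$. This gives every edge $e$ a \emph{rank} $\sigma(e)$. Let $I(e)=\{\sigma(e),\ldots,\sigma(e)+3\}$. Edges $e$ and $f$ are \emph{close} if $I(e)\cap I(f)\ne\emptyset$, that is, if $|\sigma(e)-\sigma(f)|\le3$. An edge $e$ \emph{depends on} $f$ if $f$ is a parent edge of the head of $e$ and $f$ is close to $e$. This time we avoid three configurations.
\begin{enumerate}
\item[(C6)] Two parent edges of the same vertex are close.
\item[(C7)] There are distinct edges $e_1,\ldots,e_\ell$ such that each $e_i$ depends on $e_{i+1}$, with subscripts modulo $\ell$. (Here $\ell\ge3$, since the graph is simple.)
\item[(C8)] There is an even cycle such that, in each of its two perfect matchings, the edges are pairwise close.
\end{enumerate}

\begin{lem}\label{extend2}
If none of (C6)--(C8) appears, then there is an acyclic edge-coloring with colors in $[k]$.
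\end{lem}

\begin{proof}
For a finite set $P$ of positive integers, let $c(j,P)$ be the $j$th smallest positive integer outside $P$. It is the unique positive integer $c\notin P$ with $c-|P\cap[c]|=j$, and it lies between $j$ and $j+|P|$.

Since (C7) is absent, we can order the edges so that each comes after all edges on which it depends. We color them in this order. For $e\in E_u$, let $\vph(e)=c(\sigma(e),Q_e)$, where $Q_e$ consists of $\vph(f)$ for each parent edge $f$ of $u$ that is close to $e$, and of $\sigma(f)$ for each other parent edge $f$ of $u$. Since $|Q_e|\le3$, we always have $\vph(e)\in I(e)$.

Fix an old vertex $u$, and let $P_u$ be the set of colors finally used on its parent edges. Since (C6) is absent, the intervals $I(f)$ of these edges are disjoint. So their colors are distinct, and $|P_u|=k-n_u$.

Consider $e\in E_u$. Each of $Q_e$ and $P_u$ consists of one element from each of these intervals. They can differ only in intervals that lie entirely below or entirely above $I(e)$. Hence $\vph(e)\notin P_u$, and $P_u$ and $Q_e$ have equally many elements below $\vph(e)$. This shows that
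\[
\vph(e)=c(\sigma(e),P_u)\le n_u+|P_u|=k.
\]
The edges of $E_u$ have distinct ranks, so they get distinct colors in $[k]\setminus P_u$. Thus $\vph$ is proper. Any two edges with the same color are close, so a 2-colored cycle would form (C8).
\end{proof}

\begin{lem}\label{avoid2}
With positive probability, none of (C6)--(C8) appears.
\end{lem}

\begin{proof}
We apply Lemma~\ref{local} with $\theta=9/8$. The resources are the edges, together with all $(u,i)$ such that $u$ is old and $i\in[n_u]$. A bad event $B$ prescribes ranks $\sigma(e_i)=a_i$ for edges $e_1,\ldots,e_\ell$ so that these edges form one of (C6)--(C8). We keep only the events of positive probability. The set $R(B)$ consists of the edges $e_i$ and the elements $(u_i,a_i)$, where $u_i$ is the head of $e_i$. So $|R(B)|=2\ell$.

At most three of the $e_i$ share a head. This is clear for (C6) and (C8). In (C7), the edges with head $u$ are followed by distinct parent edges of $u$. Since $n_u\ge k-3$, we conclude that $\Pr(B)\le(k-5)^{-\ell}$.

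We verify \eqref{lop} by the usual switching argument~\cite{ES,LS}. Suppose that $U\cap R(B)=\emptyset$. Let $B'$ be any event of positive probability that prescribes ranks $\sigma(e_i)=b_i$ for the same edges. For each $u$, let $S_u=\{a_i:u_i=u\}$ and $S'_u=\{b_i:u_i=u\}$. Choose a permutation of $[n_u]$ that sends $a_i$ to $b_i$ whenever $u_i=u$, sends $S'_u\setminus S_u$ onto $S_u\setminus S'_u$, and fixes all other ranks. Applying these permutations to the ranks gives a bijection $\sigma\mapsto\sigma'$ from $B$ to $B'$.

If an edge $f\in E_u$ changes rank, then $f\in R(B)$ or $(u,\sigma'(f))\in R(B)$. So if a bad event with all of its resources in $U$ holds for $\sigma'$, then it also holds for $\sigma$. Thus $\Pr(B\cap A_U)\le\Pr(B'\cap A_U)$. The events $B'$ partition the space into $1/\Pr(B)$ parts, and summing over them gives \eqref{lop}.

Next we bound the loads. Fix an edge $e$ and a rank $i$, and count the bad events that prescribe $\sigma(e)=i$. There are at most $2\cdot7=14$ of type (C6). There are at most $21^{\ell-1}$ of type (C7) with $\ell$ edges, since each successive edge has at most 3 choices and its rank has at most 7.

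For (C8), let $c_t=4^t-3^t$, the number of tuples in $\{0,1,2,3\}^t$ with minimum 0. By translation, $c_t$ also counts the integer $t$-tuples with a given first entry whose entries pairwise differ by at most 3. We choose a cycle of length $2t$ through $e$, then the remaining ranks in the matching containing $e$, then the rank of one fixed edge in the other matching, and then the rest. This gives at most $N_tkc_t^2$ events.

For each resource there are at most $k$ prescriptions $\sigma(e)=i$ that involve it. Let $z=1.267$, so that $\theta^2/(k-5)\le z/k$. If a type of event has $\ell$ edges and was counted at most $A$ times above, then it adds at most $Az^\ell/k^{\ell-1}$ to each load. Using the Structural Lemma and $k\ge5000$, we get the following contributions.
\begin{align*}
&\text{(C6):}&14z^2/k&<0.0045,\\
&\text{(C7):}&\textstyle\sum_{\ell\ge3}z(21z/k)^{\ell-1}&<0.0001,\\
&\text{(C8), }t=2:&7^2(4k+6)z^4/k^2&<0.1011,\\
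&\text{(C8), }t=3:&37^2\cdot29\,z^6/k^2&<0.0066,\\
&\text{(C8), }t\ge4:&\textstyle\sum_{t\ge4}2^{2t-1}3^{t-1}c_t^2z^{2t}/k^{t-1}&<0.0063.
\end{align*}
In the last line, the first term is less than $0.00563$, as $c_4=175$. For $t\ge4$ we have $c_{t+1}=4c_t+3^t\le5c_t$, so successive terms have ratio at most $300z^2/k<0.1$. The five bounds sum to $0.1186<\theta-1$, so Lemma~\ref{local} applies.
\end{proof}

Lemmas~\ref{extend2} and~\ref{avoid2} prove part (b), which finishes the proof of the Main Theorem.

\section*{Acknowledgments}

Several ideas used here come from earlier work. The Local Lemma was first applied to acyclic coloring in~\cite{AMR}. Its use for random permutations is due to Erd\H{o}s and Spencer~\cite{ES}, and was developed by Lu and Sz\'ekely~\cite{LS}. Finding a matching by letting both sides choose a few random partners goes back to Walkup~\cite{Walkup}; Pham, Sah, Sawhney, and Simkin~\cite{PSSS} used this device to construct well-spread random matchings. Coloring from short random sublists is the idea behind the palette sparsification of Assadi, Chen, and Khanna~\cite{ACK}. The proof of Lemma~\ref{groups} is in the style of the bag-filling arguments used in fair division.

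{\scriptsize
\begin{thebibliography}{99}

\bibitem{AMR} N.~Alon, C.~McDiarmid, and B.~Reed. Acyclic coloring of graphs. \emph{Random Structures Algorithms}, 2:277--288, 1991.

\bibitem{ASZ} N.~Alon, B.~Sudakov, and A.~Zaks. Acyclic edge colorings of graphs. \emph{J. Graph Theory}, 37:157--167, 2001.

\bibitem{ABHK} N.~Anto, M.~Basavaraju, S.~M. Hegde, and S.~Kulamarva. Upper bounds on the acyclic chromatic index of degenerate graphs. arXiv:2305.01948.

\bibitem{ACK} S.~Assadi, Y.~Chen, and S.~Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. In \emph{Proc. SODA}, 2019.

\bibitem{BC} M.~Basavaraju and L.~S. Chandran. Acyclic edge coloring of 2-degenerate graphs. arXiv:0803.2433.

\bibitem{BFPS} R.~Bissacot, R.~Fern\'andez, A.~Procacci, and B.~Scoppola. An improvement of the Lov\'asz local lemma via cluster expansion. \emph{Combin. Probab. Comput.}, 20:709--719, 2011.

\bibitem{BKW} O.~V. Borodin, A.~V. Kostochka, and D.~R. Woodall. List edge and list total colourings of multigraphs. \emph{J. Combin. Theory Ser. B}, 71:184--204, 1997.

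\bibitem{BLS} H.~Bruhn, R.~Lang, and M.~Stein. List edge-colouring and total colouring in graphs of low treewidth. arXiv:1311.2969.

\bibitem{CHM} N.~Cohen, F.~Havet, and T.~M\"uller. Acyclic edge-colouring of planar graphs. Extended abstract. \emph{Electron. Notes Discrete Math.}, 34:417--421, 2009.

\bibitem{Cranston} D.~W. Cranston. Acyclic edge-coloring of planar graphs: $\Delta$ colors suffice when $\Delta$ is large. \emph{SIAM J. Discrete Math.}, 33, 2019.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{Fiamcik} J.~Fiam\v{c}\'{i}k. The acyclic chromatic class of a graph (in Russian). \emph{Math. Slovaca}, 28:139--145, 1978.

\bibitem{Grunbaum} B.~Gr\"unbaum. Acyclic colorings of planar graphs. \emph{Israel J. Math.}, 14:390--408, 1973.

\bibitem{KLS} L.~Kirousis, J.~Livieratos, and A.~Singh. An improvement on the bound for the acyclic chromatic index. arXiv:2602.14859.

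\bibitem{KSX} K.~Kolipaka, M.~Szegedy, and Y.~Xu. A sharper local lemma with improved applications. In \emph{Proc. APPROX--RANDOM}, 2012.

\bibitem{LS} L.~Lu and L.~Sz\'ekely. Using Lov\'asz local lemma in the space of random injections. \emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{PSSS} H.~T. Pham, A.~Sah, M.~Sawhney, and M.~Simkin. A toolkit for robust thresholds. Preprint, 2022.

\bibitem{SL} Q.~Shu and G.~Lin. Planar graphs are acyclically edge $(\Delta+5)$-colorable. arXiv:2306.15813.

\bibitem{Walkup} D.~W. Walkup. Matchings in random regular bipartite digraphs. \emph{Discrete Math.}, 31:59--64, 1980.

\end{thebibliography}}

\end{document}
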